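\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\V}{\mathcal V}
\newcommand{\ld}{\backslash}

\title[Complexity of knotted substructural logics]
{The complexity of knotted substructural logics\\ via small countermodels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knotted axioms are relaxed forms of contraction and weakening, and weak
commutativity axioms are relaxed forms of exchange. Galatos, Greati,
Ramanayake and St.\,John proved that deducibility is Ackermann-complete for
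the full Lambek calculus with a weak commutativity axiom and a non-integral
knotted axiom. For extensions by acyclic $\mathcal N_2$ and
$\mathcal P_3^\flat$ axioms they obtained Ackermannian and
hyper-Ackermannian upper bounds, respectively.

We give a short algebraic proof of this theorem that uses no proof calculus.
One pigeonhole argument bounds the size of countermodels for all of these
logics at once, and it lowers the hyper-Ackermannian bound to an
Ackermannian one. The lower bounds are read off from the reachability sets
of a counter machine.
\end{abstract}

\maketitle

\section*{Introduction}

In classical and intuitionistic reasoning a hypothesis may be used many
times (\emph{contraction}), left unused (\emph{weakening}), or moved past
another (\emph{exchange}). The full Lambek calculus $\m{FL}$ grants none of
these permissions, and its axiomatic extensions, the \emph{substructural
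logics}, restore them to varying degrees. We are concerned with the cost of
the \emph{deducibility problem} of such a logic: deciding whether a formula
follows from a finite set of formulas.

Urquhart~\cite{Urq99} showed that this problem is Ackermann-complete for
$\m{FL_{ec}}$, the logic with exchange and contraction. For knotted axioms
$x^n\le x^m$, decidability was proved by van Alten~\cite{vA05} under
exchange, and by Cardona and Galatos~\cite{CG15} under weak commutativity
axioms such as $xyx=xxy$. Their proofs produce finite countermodels, with no
bound on the size. Balasubramanian, Lang and Ramanayake~\cite{BLR21} used
proof search to give hyper-Ackermannian bounds for hypersequent calculi with
exchange and either contraction or weakening.

\subsection*{The logics and results under consideration}

The monograph of Galatos, Greati, Ramanayake and St.\,John culminates in the
following result \cite[Theorem~11.4]{GGRS25}. Let $\m L$ extend $\m{FL}$ by
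a weak commutativity axiom and a non-integral knotted axiom. Then
deducibility is
\begin{enumerate}
\item Ackermann-complete in $\m L$;
\item at most Ackermannian in extensions of $\m L$ by $\mathcal N_2$ axioms;
\item at most hyper-Ackermannian in extensions of $\m L$ by
$\mathcal P_3^\flat$ axioms.
\end{enumerate}
The added axioms are finite in number and \emph{acyclic}. These hypotheses
are left implicit in the summary statement, but its proof relies on them to
obtain analytic calculi.

We prove (1)--(3), with an Ackermannian bound in (3) as well
(Theorem~\ref{t:main}). The closest subsequent work is by Balasubramanian,
Greati and Ramanayake~\cite{BGR26}, who already reached an Ackermannian
bound for provability in the hypersequent extensions of $\m{FL_{ec}}$ and
$\m{FL_{ew}}$. They refine backward proof search, and add a Karp--Miller
acceleration for weakening. Our upper bound includes theirs. It also covers
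deducibility, all knotted axioms, and weak commutativity.

\subsection*{Methods for the upper and lower bounds}

The upper bounds of \cite{GGRS25} start from cut elimination. They use a
backward search in a modified calculus for knotted contraction, a forward
search for knotted weakening, and further versions of both for weak
commutativity. We instead take an arbitrary countermodel and shrink it.

Let $B$ be the set of values of the subformulas. For each $b\in B$, either
the words over $B$ whose product is below $b$ or the remaining words form an
upset in a well-quasi-order. There is no need to bound the minimal words of
these upsets. We only need a \emph{gap}: a long interval of lengths in which
no new minimal word appears. Successive intervals that are not gaps yield a
controlled bad sequence, so a gap occurs within Ackermannian range. We then
truncate words at the lower end of the gap. Each axiom multiplies only
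boundedly many truncated words, so the products stay short of the upper end
and the axiom cannot detect the truncation.

For the lower bound we interpret each state of a counter machine by the set
of counter values with which it is reachable. The resulting algebra
satisfies the required axioms by inspection. This replaces the and-branching
machines and the analysis of computation forests in \cite{GGRS25}.

Beyond textbook material we use three published results, all of which are
also inputs to \cite{GGRS25}: the translation of axioms into clauses
(Fact~\ref{f:clauses}), the length theorem for Dickson's lemma
(Fact~\ref{f:length}), and the hardness of reachability for lossy counter
machines (Fact~\ref{f:lcm}). For a supplementary result on integral logics
we also quote the length theorem for Higman's lemma.

Several ideas are borrowed. The normal form for words in
Section~\ref{s:words} is that of \cite{CG15}, with a shorter derivation.
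Truncating exponents to obtain finite models appears in \cite{MO94}, and the
link between well-quasi-orders and finite monoids in \cite{EHR83}. Settling
for a gap is the device known as metastability~\cite{Tao08}.
Proposition~\ref{p:algebra} adapts the embedding argument of
\cite{BvA02,GJ13} and the preservation argument of \cite{CGT11}. Auxiliary
variables for zero tests come from \cite{LMSS92}, and the use of phase
models to verify an encoding from \cite{Laf96}.

\subsection*{Overview of the sections}

Section~\ref{s:prelim} fixes the background. Section~\ref{s:words} treats
words, Section~\ref{s:upper} proves the upper bounds, and
Section~\ref{s:lower} the lower bounds. This completes the proof of
(1)--(3). Section~\ref{s:acyclic} is a supplement: it shows that acyclicity
can be dropped for knotted weakening, but that (2) is false without it for
knotted contraction. Section~\ref{s:concl} collects the results.

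\section{Preliminaries}\label{s:prelim}

We write $B^*$ for the free monoid over $B$, $|w|$ for the length of a word
$w$, and $|w|_a$ for the number of occurrences of the letter $a$ in $w$.

\subsection{$\m{FL}$-algebras, knotted axioms and weak commutativity}

An \emph{$\m{FL}$-algebra} is a lattice with a monoid structure $(\cdot,1)$,
an arbitrary constant $0$, and operations $\ld,/$ such that
\[
xy\le z\iff y\le x\ld z\iff x\le z/y.
\]
Axiomatic extensions of $\m{FL}$ correspond to varieties of
$\m{FL}$-algebras. Under the translations $\varphi\mapsto(1\le\varphi)$ and
$(s\le t)\mapsto s\ld t$, deducibility in the logic becomes validity of
quasiequations in the variety \cite{GJKO07}. We work on the algebraic side
throughout.

A \emph{knotted axiom} is an inequality $x^n\le x^m$ with $n\ge1$, $m\ge0$
and $m\ne n$. It is a \emph{knotted contraction} if $n<m$ and a
\emph{knotted weakening} if $n>m$. It is \emph{non-integral} if $m\ge1$; for
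$m=0$ it is equivalent to \emph{integrality}, $x\le1$. A \emph{weak
commutativity axiom} is an equation
\begin{equation}\label{e:wc}
xy_1xy_2\cdots y_kx=x^{\nu_0}y_1x^{\nu_1}y_2\cdots y_kx^{\nu_k}
\end{equation}
in which $\nu_0+\dots+\nu_k=k+1$ and not every $\nu_i$ is $1$. Thus some
$\nu_j$ is $0$. Commutativity, which implies $xyx=xxy$, also counts as a
weak commutativity axiom.

\subsection{The levels $\mathcal N_2$ and $\mathcal P_3^\flat$}

In normal form, an $\mathcal N_2$ axiom is a conjunction of inequalities
$s\le t$. Here $t$ is $0$ or a join of products of variables, and $s$ is a
product of meets of terms $l\ld u/r$, where $l,r$ are products of variables
and $u$ is a variable or $0$. Products may be empty. The
$\mathcal P_3^\flat$ axioms of \cite{CGT17} are schemes that express, in
subdirectly irreducible algebras, disjunctions of $\mathcal N_2$ axioms. Our
upper bounds use these levels only through Fact~\ref{f:clauses}.

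A \emph{clause} is a universal sentence
\[
t_1\le u_1\text{ and }\dots\text{ and }t_i\le u_i\ \Longrightarrow\
t_{i+1}\le u_{i+1}\text{ or }\dots\text{ or }t_j\le u_j,
\]
where each $t$ is a product of variables and each $u$ is a variable or $0$.
Draw an edge from $x$ to $y$ whenever $x$ occurs in $t$ for a premise
$t\le y$. The clause is \emph{acyclic} if this directed graph has no cycle.
It is \emph{analytic} if no variable occurs twice in its conclusion, and
every variable on the left (right) of a premise occurs on the left (right)
of a disjunct of the conclusion.

\begin{fact}[\cite{CGT12,CGT17}]\label{f:clauses}
Every $\mathcal N_2$ or $\mathcal P_3^\flat$ axiom translates into a finite
set of clauses, which implies the axiom in all $\m{FL}$-algebras and follows
from it in the subdirectly irreducible ones. Over $\m{FL}$-algebras, every
acyclic clause is equivalent to an analytic one.
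\end{fact}

An axiom is \emph{acyclic} if its clauses are. Knotted and weak
commutativity axioms are acyclic $\mathcal N_2$ axioms, since an inequality
$s\le t$ between products of variables amounts to the clause
$t\le z\Rightarrow s\le z$.

\subsection{Galois algebras}

We use one standard construction \cite{OT99,GJKO07,GJ13} for both bounds.
Let $(M,\circ,\varepsilon)$ be a monoid and $\mathcal F$ a family of subsets
of $M$. The \emph{basic sets} are
\[
S(y,F,z)=\{x\in M: y\circ x\circ z\in F\}\qquad(y,z\in M,\ F\in\mathcal F).
\]
The \emph{closed sets} are the intersections of basic sets, and $\gamma(X)$
is the least closed set containing $X$. If $Y$ is closed, then so are
$X\ld Y=\{z:X\circ z\subseteq Y\}$ and $Y/X=\{z:z\circ X\subseteq Y\}$.
Hence $\gamma(X)\circ\gamma(X')\subseteq\gamma(X\circ X')$ for all $X,X'$.
The closed sets therefore form an $\m{FL}$-algebra, the \emph{Galois
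algebra} of $(M,\mathcal F)$, with these residuals, with
\[
X\wedge Y=X\cap Y,\quad X\vee Y=\gamma(X\cup Y),\quad
XY=\gamma(X\circ Y),\quad 1=\gamma\{\varepsilon\},
\]
and with any closed set as $0$. For closed $Y$ we have
$\gamma(X)\ld Y=X\ld Y$ and $Y/\gamma(X)=Y/X$. Moreover
$X_1\cdots X_r\le Y$ holds if and only if
$X_1\circ\dots\circ X_r\subseteq Y$.

\subsection{Fast-growing complexities and length theorems}

Let $\alpha\in\{\omega,\omega^\omega\}$, and let $F_\alpha$ be the
fast-growing function of index $\alpha$. Call a function
\emph{$\alpha$-bounded} if it is at most $F_\alpha\circ\rho$ for some $\rho$
that is primitive recursive (if $\alpha=\omega$) or multiply recursive (if
$\alpha=\omega^\omega$). The class $\m F_\alpha$ consists of the problems
decidable in $\alpha$-bounded time. Problems in $\m F_\omega$ are
\emph{Ackermannian}, and those in $\m F_{\omega^\omega}$ are
\emph{hyper-Ackermannian}. The $\alpha$-bounded functions are closed under
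composition with primitive recursive functions on either side, and
$F_\alpha\circ\rho$ is computable in $\alpha$-bounded time \cite{Sch16}.

A sequence $x_0,x_1,\dots$ in a quasi-ordered set with a norm is \emph{bad}
if there are no $i<j$ with $x_i\le x_j$. It is \emph{$(g,t)$-controlled} if
each $x_i$ has norm at most $g^i(t)$.

\begin{fact}[\cite{FFSS11,SS11}; see also \cite{Sch16}]\label{f:length}
Fix a strictly increasing primitive recursive function $g$. The length of
$(g,t)$-controlled bad sequences is at most
\begin{enumerate}
\item an $\omega$-bounded function of $d+t$, in $\N^d$ with the product
order and the maximum norm;
\item an $\omega^\omega$-bounded function of $d+t$, for words over $d$
letters with the (scattered) subword order and length as the norm.
\end{enumerate}
\end{fact}

\section{Well-quasi-orders and finite congruences on words}\label{s:words}

In this section and the next, $\V$ is a fixed variety of $\m{FL}$-algebras
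of one of two kinds.
\begin{itemize}
\item[(K)] $\V$ satisfies a knotted axiom $x^n\le x^m$ and an equation
\eqref{e:wc}. We put $\alpha=\omega$, $p=|m-n|$ and $\ell=k+n$.
\item[(I)] $\V$ satisfies $x\le1$. We put $\alpha=\omega^\omega$,
$n=p=\ell=1$ and $m=0$.
\end{itemize}
Only (K) is needed for statements (1)--(3) of the Introduction. We carry (I)
along because it costs a few lines. Let $B$ be an alphabet with $d\ge1$
letters, and put $N_0=d+\ell+p$.

\begin{definition}
In case (K), let $\tau_N(w)$ be obtained from $w\in B^*$ by keeping only the
first $N$ and the last $N$ occurrences of each letter. Put
\begin{align*}
u\equiv_N v&\iff\tau_N(u)=\tau_N(v)\text{ and }
|u|_a\equiv|v|_a\!\!\pmod p\text{ for all }a\in B,\\
u\preceq v&\iff u\equiv_\ell v\text{ and }|u|_a\le|v|_a\text{ for all }a\in B.
\end{align*}
In case (I), $u\equiv_N v$ means that $u$ and $v$ have the same subwords of
length at most $N$ (Simon's congruence \cite{Sim75}), and $u\preceq v$ means
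that $u$ is a subword of $v$.
\end{definition}

Weak commutativity enters the upper bound only through the next lemma.

\begin{lemma}\label{l:move}
Let $h$ be a homomorphism from $B^*$ to a monoid satisfying \eqref{e:wc}. If
the letter $a$ occurs at least $k$ times in each of $u$ and $v$, then
$h(uawv)=h(uwav)$ for every word $w$.
\end{lemma}

\begin{proof}
Multiply \eqref{e:wc} by $y_0$ on the left and by $y_{k+1}$ on the right,
and choose $j$ with $\nu_j=0$. The right side depends on $y_j$ and $y_{j+1}$
only through their product. So the same is true of the left side,
$y_0xy_1\cdots xy_{k+1}$. Write $u=u_0au_1\cdots au_j$ and
$v=u_{j+1}a\cdots au_{k+1}$. Substitute $a$ for $x$, and $u_i$ for $y_i$
when $i\ne j,j+1$. The choices $(y_j,y_{j+1})=(u_j,wu_{j+1})$ and
$(u_jw,u_{j+1})$ give the two words.
\end{proof}

\begin{lemma}\label{l:mono}
Let $\m A\in\V$, let $h\colon B^*\to\m A$ be a monoid homomorphism, and let
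$u\preceq v$. Then $h(u)\le h(v)$ if $n<m$, and $h(v)\le h(u)$ if $n>m$.
\end{lemma}

\begin{proof}
Case (I) is immediate from $x\le1$. In case (K), take a word $w$. For one
letter $a$ after another, move the occurrences of $a$ that $\tau_k$ would
delete so that they directly follow the $k$th occurrence of $a$. This
preserves $h(w)$ by Lemma~\ref{l:move}, and does not split the blocks
already formed. The result $w^\circ$ is $\tau_k(w)$ with the $k$th
occurrence of $a$ replaced by $a^{1+|w|_a-2k}$, for each $a$ with
$|w|_a>2k$.

Since $u\preceq v$, we have $\tau_k(u)=\tau_k(v)$, and each letter with
$|u|_a\ne|v|_a$ occurs at least $2\ell$ times in $u$. So $v^\circ$ arises
from $u^\circ$ by adding multiples of $p$ to exponents greater than $n$. For
$i\ge n$ the knotted axiom gives $x^i\le x^{i+p}$ if $n<m$, and
$x^{i+p}\le x^i$ if $n>m$.
\end{proof}

\begin{lemma}\label{l:cong}
There is a strictly increasing elementary function $E$, independent of $B$,
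such that the following hold for all $N\ge N_0$.
\begin{enumerate}
\item The relation $\equiv_N$ is a congruence with at most $E(N)$ classes,
and each word of length at most $1$ is alone in its class.
\item If $|u|\le N$ and $u\preceq w\equiv_N w'$, then $u\preceq w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (I) there are at most $2^{(d+1)^N}\le2^{N^N}$ classes, and the rest
is immediate. In case (K) we have
$\tau_N(uv)=\tau_N(\tau_N(u)\tau_N(v))$, so $\equiv_N$ is a congruence.
Since $|\tau_N(w)|_a=\min(|w|_a,2N)$, there are at most
$(d+1)^{2dN}p^d\le N^{3N^2}$ classes, and words of length at most $1$ are
alone in theirs. For (2), note that $\equiv_N$ refines $\equiv_\ell$, and
that $|w'|_a\ge\min(|w|_a,2N)\ge|u|_a$ for every $a$.
\end{proof}

Order $B\times B^*$ by $(b,u)\preceq(b',v)$ if $b=b'$ and $u\preceq v$, and
give $(b,u)$ the norm $|u|$.

\begin{lemma}\label{l:bad}
This is a well-quasi-order. For $g$ as in Fact~\ref{f:length}, its
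$(g,t)$-controlled bad sequences have length at most an $\alpha$-bounded
function of $d+t$.
\end{lemma}

\begin{proof}
In case (K), number the pairs consisting of a letter and an
$\equiv_\ell$-class as $1,\dots,\kappa$, where $\kappa\le d\,E(N_0)$. Send
$(b,w)$ to $(c,\kappa-c,(|w|_a)_{a\in B})\in\N^{d+2}$, where $c$ is the
number of its pair. In case (I), put $\kappa=1$ and send $(b,w)$ to the word
$\hat bw$, where $\hat b$ belongs to a disjoint copy of $B$. Either map
sends bad sequences to bad sequences, and $(g,t)$-controlled ones to
$(g,t+\kappa)$-controlled ones. Apply Dickson's or Higman's lemma, and
Fact~\ref{f:length}.
\end{proof}

\section{Upper bounds via small countermodels}\label{s:upper}

\subsection{The gap argument}

Fix a constant $C\ge4$. We first find a small monoid that imitates a given
algebra on products of at most $C$ factors.

\begin{proposition}\label{p:gap}
There is an $\alpha$-bounded function $f$ with the following property. For
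every $\m A\in\V$ and every $B\subseteq A$ with $d\ge1$ elements, there are
a monoid $(M,\circ,\varepsilon)$ with $B\subseteq M$ and $|M|\le f(d)$, and
a map $x\mapsto\bar x$ from $M$ to $A$ with $\bar\varepsilon=1$ and
$\bar b=b$ for $b\in B$, such that the sets $L_b=\{x\in M:\bar x\le b\}$
satisfy
\begin{equation}\label{e:star}
x_1\circ\dots\circ x_r\in L_b\iff\bar x_1\cdots\bar x_r\le b
\qquad(b\in B,\ 0\le r\le C,\ x_i\in M).
\end{equation}
\end{proposition}

\begin{proof}
Let $h\colon B^*\to\m A$ send a word to its product. For $b\in B$ put
\[
U_b=\begin{cases}\{w:h(w)\not\le b\}&\text{if }n<m,\\
\{w:h(w)\le b\}&\text{if }n>m.\end{cases}
\]
By Lemma~\ref{l:mono}, $U_b$ is an upset for $\preceq$. Put $g(N)=C\cdot
E(N)$ and $N_i=g^i(N_0)$. Call $i$ a \emph{gap} if, for all $b\in B$, every
word in $U_b$ of length at most $N_{i+1}$ lies above a word in $U_b$ of
length at most $N_i$.

Suppose that none of $0,\dots,s-1$ is a gap, and choose witnesses
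$w_i\in U_{b_i}$. For $i<j$ we have $|w_i|\le N_{i+1}\le N_j$, so
$(b_i,w_i)\not\preceq(b_j,w_j)$ by the choice of $w_j$. The witnesses thus
form a $(g,N_1)$-controlled bad sequence. By Lemma~\ref{l:bad} there is a
gap $s$ that is at most an $\alpha$-bounded function of $d$. Put $N=N_s$.
The definition of a gap and Lemma~\ref{l:cong}(2) give
\begin{equation}\label{e:dagger}
w\in U_b,\quad |w|\le g(N),\quad w\equiv_N w'
\quad\Longrightarrow\quad w'\in U_b.
\end{equation}

Let $M=B^*/{\equiv_N}$, with each letter identified with its class. Then
$|M|\le E(N)\le g^{s+1}(N_0)$. This is $\alpha$-bounded in $d$, because
$(i,t)\mapsto g^i(t)$ is primitive recursive. For $x\in M$ choose a shortest
word $w_x$ in the class $x$, and put $\bar x=h(w_x)$. By
Lemma~\ref{l:cong}(1), $\bar\varepsilon=1$ and $\bar b=b$. The prefixes of
$w_x$ lie in distinct classes, so $|w_x|<E(N)$.

Finally, let $x=x_1\circ\dots\circ x_r$ with $r\le C$. The words $w_x$ and
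$w_{x_1}\cdots w_{x_r}$ are congruent and have length at most $g(N)$. By
\eqref{e:dagger}, both or neither lie in $U_b$. This is \eqref{e:star}.
\end{proof}

\subsection{The finite algebra}

Keep this notation, and assume $0,1\in B$. Let $\m D$ be the Galois algebra
of $(M,\{L_b:b\in B\})$, with $L_0$ as its constant $0$. By \eqref{e:star},
\begin{equation}\label{e:basic}
x_1\circ\dots\circ x_r\in S(y,L_b,z)\iff
\bar x_1\cdots\bar x_r\le\bar y\ld b/\bar z\qquad(0\le r\le C-2).
\end{equation}

\begin{proposition}\label{p:algebra}\leavevmode
\begin{enumerate}
\item The map $b\mapsto L_b$ is an order embedding of $B$ into $\m D$. It
preserves every operation whose arguments and value lie in $B$.
\item If an analytic clause holds in $\m A$ and its products have at most
$C-2$ factors, then it holds in $\m D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $a\in L_a$, we have $L_a\subseteq L_b$ if and only if $a\le b$. By
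\eqref{e:basic}, a basic set that contains $a$ includes $L_a$, so
$L_a=\gamma\{a\}$. In what follows all the elements of $A$ that we name are
assumed to lie in $B$. Again by \eqref{e:basic}, a basic set contains $ab$
exactly when it contains $a\circ b$; it contains $a\vee b$ exactly when it
contains $a$ and $b$; and it contains $1$ exactly when it contains
$\varepsilon$. Hence
\[
L_{ab}=\gamma\{a\circ b\}=L_aL_b,\qquad
L_{a\vee b}=\gamma\{a,b\}=L_a\vee L_b,\qquad L_1=\gamma\{\varepsilon\}.
\]
Clearly $L_{a\wedge b}=L_a\cap L_b$. By \eqref{e:star},
$L_{a\ld b}=\{x:a\bar x\le b\}=\{a\}\ld L_b=L_a\ld L_b$, and symmetrically
for $/$.

(2) Suppose that a valuation $\theta$ in $\m D$ makes all premises true and
all disjuncts false. For each disjunct $x_1\cdots x_r\le u$, choose elements
$c(x_i)\in\theta(x_i)$ whose product lies outside $\theta(u)$. Then choose a
basic set $S_u\supseteq\theta(u)$ that omits this product. For the constant
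$0$ we always take $S_0=S(\varepsilon,L_0,\varepsilon)=L_0$. The choices do
not conflict, because no variable occurs twice in the conclusion.

In $\m A$, give each left variable $x$ the value $\overline{c(x)}$. Give
each right variable $u$ the value $\bar y\ld b/\bar z$, where
$S_u=S(y,L_b,z)$; for the constant $0$ this formula returns $0$. By
analyticity and \eqref{e:basic}, any inequality $x_1\cdots x_r\le u$ of the
clause is true under this valuation if and only if
$c(x_1)\circ\dots\circ c(x_r)\in S_u$. So the disjuncts are false. The
premises are true, because their products lie in $\theta(u)\subseteq S_u$.
Thus the clause fails in $\m A$.
\end{proof}

\begin{theorem}\label{t:upper}
Let $\V$ be of kind \textup{(K)} or \textup{(I)} and axiomatized by finitely
many acyclic $\mathcal N_2$ or $\mathcal P_3^\flat$ axioms. A quasiequation
that fails in $\V$ fails in a member of $\V$ whose size is $\alpha$-bounded
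in the length of the quasiequation. The quasiequational theory of $\V$ is in
$\m F_\alpha$.
\end{theorem}

\begin{proof}
Let $\mathcal R$ be the finite set of analytic clauses that
Fact~\ref{f:clauses} provides for all the axioms of $\V$. Choose $C\ge4$ so
that their products have at most $C-2$ factors. Every $\m{FL}$-algebra
satisfying $\mathcal R$ belongs to $\V$.

A quasiequation that fails in $\V$ fails in a subdirectly irreducible
$\m A\in\V$, by Birkhoff's theorem, and $\m A$ satisfies $\mathcal R$. Let
$B$ consist of $0$, $1$ and the values of all subterms under a refuting
valuation. By Proposition~\ref{p:algebra}, the algebra $\m D$ satisfies
$\mathcal R$ and refutes the quasiequation. It has at most $2^{f(|B|)}$
elements.

To decide a quasiequation, compute this size bound and try all valuations in
all $\m{FL}$-algebras up to that size that satisfy $\mathcal R$. The search
takes time elementary in the bound and the length of the input.
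\end{proof}

\section{Lower bounds via reachability sets}\label{s:lower}

A \emph{counter machine} $T$ has counters $1,\dots,d$, finitely many states
including $q_0$ and $q_f$, and instructions $(q,\mathsf{op},q')$. The
operation $\mathsf{op}$ is $\mathsf{inc}_i$, $\mathsf{dec}_i$ (possible only
if counter $i$ is positive), or $\mathsf{zero}_i$ (possible only if it is
zero). Let $R_q\subseteq\N^d$ be the set of $v$ such that the configuration
$(q,v)$ is reachable from $(q_0,\m 0)$. The machine is \emph{lossy} if it has
all the loops $(q,\mathsf{dec}_i,q)$, and \emph{gainy} if it has all the
loops $(q,\mathsf{inc}_i,q)$. The sets $R_q$ are downsets in the first case
and upsets in the second.

\begin{fact}[\cite{Sch10}; see also {\cite[\S3.2]{Sch16}}]\label{f:lcm}
For lossy machines, deciding whether $\m 0\in R_{q_f}$ is
$\m F_\omega$-hard.
\end{fact}

(An arbitrary target configuration reduces to this one by appending
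decrements.) The same holds for gainy machines: reverse every instruction,
interchanging $\mathsf{inc}$ and $\mathsf{dec}$, and swap $q_0$ with $q_f$.

We use the states of $T$ as variables, together with variables $r_i,z_i$ for
each counter. Let $\Gamma_T$ consist of the inequalities
\[
1\le q_0,\qquad 1\le z_i,\qquad r_ir_j\le r_jr_i,\qquad z_ir_j\le z_i
\qquad(i\ne j)
\]
and, for each instruction $(q,\mathsf{op},q')$, the inequality
\[
qr_i\le q'\ \text{ for }\mathsf{inc}_i,\qquad
q/r_i\le q'\ \text{ for }\mathsf{dec}_i,\qquad
q\wedge z_i\le q'\ \text{ for }\mathsf{zero}_i.
\]
Write $r^v=r_1^{v_1}\cdots r_d^{v_d}$, let $\m e_i$ be the $i$th unit
vector, and put $Z_i=\{v\in\N^d:v_i=0\}$. Let $\m D_T$ be the Galois algebra
of $(\N^d,+)$ with the family of all $R_q$ and $Z_i$. It is commutative.

\begin{lemma}\label{l:encode}
If $\m 0\in R_{q_f}$, then the quasiequation $\Gamma_T\Rightarrow1\le q_f$
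holds in every $\m{FL}$-algebra. Otherwise it fails in $\m D_T$.
\end{lemma}

\begin{proof}
Assume $\Gamma_T$. We show that $v\in R_q$ implies $r^v\le q$, by induction
on a run. Initially $1\le q_0$. For an increment,
$r^{v+\m e_i}=r^vr_i\le qr_i\le q'$. For a decrement, $r^vr_i\le q$ gives
$r^v\le q/r_i\le q'$. For a zero test, $v_i=0$ gives
$r^v\le z_ir^v\le z_i$, and so $r^v\le q\wedge z_i\le q'$. The first claim
follows.

In $\m D_T$, assign $R_q$ to $q$, $Z_i$ to $z_i$, and $\gamma\{\m e_i\}$ to
$r_i$. The inequalities for the instructions become
\[
R_q+\m e_i\subseteq R_{q'},\qquad
\{v:v+\m e_i\in R_q\}\subseteq R_{q'},\qquad
R_q\cap Z_i\subseteq R_{q'},
\]
which hold by the definition of a run. The other members of $\Gamma_T$
clearly hold too, while $1\le q_f$ says that $\m 0\in R_{q_f}$.
\end{proof}

\begin{lemma}\label{l:axioms}
If $T$ is lossy, then $\m D_T$ satisfies $x\le x^2$. If $T$ is gainy, then
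$\m D_T$ satisfies $x^2\le x$.
\end{lemma}

\begin{proof}
A basic set has the form $\{v:v+w\in F\}$. It is a downset if $F$ is one, an
upset if $F$ is one, and $Z_i$ or $\varnothing$ if $F=Z_i$.

If $T$ is lossy, all closed sets are therefore downsets. A non-empty one,
$X$, contains $\m 0$, so $X\subseteq X+X$. If $T$ is gainy, every basic set
is an upset or some $Z_i$. Such sets are closed under addition, hence so are
their intersections.
\end{proof}

\begin{theorem}\label{t:lower}
The variety defined by a weak commutativity axiom and a non-integral knotted
axiom has an $\m F_\omega$-hard quasiequational theory.
\end{theorem}

\begin{proof}
Commutativity implies \eqref{e:wc}. The axiom $x^n\le x^m$ follows from
$x\le x^2$ if $1\le n<m$, and from $x^2\le x$ if $1\le m<n$. By
Lemma~\ref{l:axioms} the variety contains $\m D_T$ for all lossy $T$ or for
all gainy $T$. Lemma~\ref{l:encode} then reduces the corresponding
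reachability problem to its quasiequational theory.
\end{proof}

\section{The role of acyclicity}\label{s:acyclic}

The proof of (1)--(3) is now complete. Here we settle whether its
acyclicity hypothesis is needed.

\begin{proposition}\label{p:weak}
If $n>m$, then Theorem~\ref{t:upper} holds without acyclicity.
\end{proposition}

\begin{proof}
It suffices to extend Proposition~\ref{p:algebra}(2) to all clauses, after
adding one element to $B$. Let $c=1\vee\bigvee B$. From $1\le c$ and
$c^n\le c^m$ we get $c^{m+1}=c^m$, so $e=c^m$ is an idempotent above $c$.
The element $o=e\ld(\bigwedge B)/e$ satisfies $eoe\le o\le\bigwedge B$. Add
$o$ to $B$. All products of elements of $B$ are below $e$, so by
\eqref{e:basic} every closed set contains $o$ and is thus non-empty.

Let $\pi\colon B^*\to M$ be the quotient map. For closed $X$ put
$J(X)=\bigvee\{h(w):\pi(w)\in X\}$. This reduces to a finite non-empty join,
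because $\preceq$ is a well-quasi-order and $h$ reverses it. By
\eqref{e:dagger}, $\pi(w)\in L_b$ implies $h(w)\le b$ for words $w$ of any
length. Hence $J(L_0)=0$, and $Y\subseteq S(y,L_b,z)$ implies
$J(Y)\le\bar y\ld b/\bar z$. We claim that
\[
X_1\cdots X_r\le Y\iff J(X_1)\cdots J(X_r)\le J(Y)\qquad(0\le r\le C-2).
\]
From left to right, distribute the product over the joins. Conversely, let
$x_i\in X_i$. Then $\bar x_1\cdots\bar x_r\le J(Y)$, so by \eqref{e:basic}
the product $x_1\circ\dots\circ x_r$ lies in every basic set that includes
$Y$. This proves the claim, by which $J$ turns a refutation of a clause in
$\m D$ into one in $\m A$.
\end{proof}

For contraction we adapt the budget technique used for the boundedness
problem in \cite{DFS98,May03}.

\begin{proposition}\label{p:undec}
Deducibility is undecidable in the extension of $\m{FL_{ec}}$ by the
$\mathcal N_2$ axiom
\begin{equation}\label{e:cyclic}
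(x\ld x)\,(x\wedge y)\,((x\ld0)\wedge z)\le yz.
\end{equation}
\end{proposition}

\begin{proof}
The deterministic counter machines that accept from empty counters are
recursively inseparable from those that reject. Given a deterministic
machine $P$, we build a lossy machine $T$ with a counter $c$ that is never
tested, such that:
\begin{itemize}
\item[(a)] if $P$ accepts, then $T$ has a run from some reachable $(q,v)$ to
$(q,v+\m e_c)$;
\item[(b)] if $P$ rejects, then all the sets $R_q$ are finite.
\end{itemize}

Besides $c$ and the counters of $P$, the machine $T$ has a \emph{budget}
counter. A \emph{round} simulates $P$ from empty counters, decrementing the
budget before each increment and incrementing it after each decrement. The
round ends if $P$ accepts, or if it \emph{overflows}, meaning that an
increment is due and the budget tests zero. It then transfers the counters
of $P$ back to the budget and tests them for zero. In a first phase $T$
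repeats overflowing rounds, incrementing the budget after each. Between
rounds it may pass for good to a second phase, in which it repeats accepting
rounds, incrementing $c$ after each.

Suppose that $P$ halts, and let $\sigma$ be the largest sum of its counters.
If $P$ accepts, then rounds without losses raise the budget to $\sigma$, and
an accepting round gives (a). Suppose that $P$ rejects. A round that loses
from a counter other than $c$ returns a strictly smaller budget. Any other
round follows the true computation, so it cannot accept, and it overflows
only if it started with a budget below $\sigma$. Hence no round starts with
a budget above $\sigma$, and $c$ is incremented at most $\sigma$ times. This
gives (b).

Consider the quasiequation with conclusion $r_c\le1$, whose premises are
$\Gamma_T$, all $1\le r_i$, and $q\le0$ for all states $q$.

In case (a), assume the premises and put
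$s=(q/r^v)\wedge\bigwedge_{i\ne c}z_i$. Since $r^v\le q$, we have
$1\le s\le sr^v\le q\le0$. The induction of Lemma~\ref{l:encode} gives
$sr^w\le q'$ for each configuration $(q',w)$ on the run in (a). In
particular $sr_cr^v\le q$. Also $sr_c\le z_i$ for $i\ne c$, so $sr_c\le s$.
Now \eqref{e:cyclic} with $x=s$ and $y=z=1$ yields $r_c\le s\ld s\le1$.

In case (b), take the Galois algebra of $\N^d$ with the family of all
downsets. It is commutative and satisfies $x\le x^2$. Interpret $0$ as the
finite set $\bigcup_qR_q$. The valuation of Lemma~\ref{l:encode} refutes the
quasiequation. Moreover \eqref{e:cyclic} holds. If the value $X$ of $x$ is
empty or infinite, then the second or third factor, respectively, is empty.
Otherwise $X\ld X=\{\m 0\}$ is the unit.

A decision procedure would therefore separate accepting from rejecting
machines.
\end{proof}

\section{Conclusion}\label{s:concl}

\subsection{Summary of the results}

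\begin{theorem}\label{t:main}
Let $\m L$ be the extension of $\m{FL}$ by a weak commutativity axiom and a
knotted axiom.
\begin{enumerate}
\item If the knotted axiom is non-integral, then deducibility in $\m L$ is
$\m F_\omega$-complete.
\item Deducibility is in $\m F_\omega$ for every extension of $\m L$ by
finitely many acyclic $\mathcal N_2$ or $\mathcal P_3^\flat$ axioms.
\item In \textup{(2)}, acyclicity may be dropped for a knotted weakening. It
may not be dropped for any knotted contraction.
\item Deducibility is in $\m F_{\omega^\omega}$ for every extension of
$\m{FL}$ by integrality and finitely many $\mathcal N_2$ or
$\mathcal P_3^\flat$ axioms.
\end{enumerate}
The same holds for the quasiequational theories of the corresponding
varieties.
\end{theorem}

\begin{proof}
Item (2) is Theorem~\ref{t:upper} in case (K), and together with
Theorem~\ref{t:lower} it gives (1). Proposition~\ref{p:weak} gives (4) and
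the first half of (3). For the second half, the logic of
Proposition~\ref{p:undec} extends $\m L$ by three $\mathcal N_2$ axioms:
exchange, contraction and \eqref{e:cyclic}.
\end{proof}

Table~\ref{tab} compares the upper bounds. The bound in (4) cannot be
lowered in general, since deducibility in $\m{FL}$ with weakening is
$\m F_{\omega^\omega}$-complete \cite{GR24}.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Base axioms & Added acyclic axioms & \cite{GGRS25} & Here\\
\midrule
knotted, weakly commutative & $\mathcal N_2$ & $\m F_\omega$ & $\m F_\omega$\\
knotted, weakly commutative & $\mathcal P_3^\flat$ & $\m F_{\omega^\omega}$ & $\m F_\omega$\\
integral & $\mathcal N_2$ & $\m F_{\omega^\omega}$ & $\m F_{\omega^\omega}$\\
integral & $\mathcal P_3^\flat$ & $\m F_{\omega^{\omega^{\omega^\omega}}}$ & $\m F_{\omega^\omega}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Upper bounds for deducibility.}\label{tab}
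\end{table}

\subsection{Scope of the method}

Theorem~\ref{t:upper} addresses two questions raised in
\cite[\S\S11.4--11.5]{GGRS25}. It treats knotted contraction and knotted
weakening by one argument, and it bounds the size of countermodels. The
obstacle identified there is the lack of a bound on the minimal unprovable
sequents, and the gap argument needs no such bound.

Some further results of that monograph are not reproved here. We do not
obtain terminating proof calculi, and we do not discuss lower bounds for
provability. Our reduction uses $\wedge$ and $/$, whereas theirs stays in
the $\{\vee,\cdot,1\}$-fragment.

\end{document}
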